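\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Zset{{\mathbb Z}}
\def\Bscr{{\cal B}}
\def\Lscr{{\cal L}}
\def\Rscr{{\cal R}}
\def\Sscr{{\cal S}}
\def\Uscr{{\cal U}}
\def\one{{\bf 1}}
\def\xmin{x^{\rm min}}
\def\xmax{x^{\rm max}}
\def\bmax{b^{\rm max}}

\begin{document}
\parskip=2pt

\title{A short proof of the poset representation for stable contracts with integer choice functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the integer version of Alkan and Gale's two-sided market, the contracts are the edges of a bipartite graph $G=(V,E)$ with capacities at most $\bmax$, and the agents have substitutable and size monotone choice functions. Karzanov described the neighbors in the lattice of stable assignments by rotations, and represented this lattice by the closed functions on a weighted poset of at most $\bmax|E|/2$ rotations. The poset is computable in pseudo polynomial time, and in weakly polynomial time under a ``gapless'' condition.

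We give a short proof of these results. The stable assignments come from the fixed points of one monotone map, and the rotations are the cycles formed by its unit increments. The only external result used is Birkhoff's theorem. The original rule for the weights needs a correction, as an instance with seven vertices shows. Our poset works for every instance, and it is the original one whenever the original statement is true. This includes the gapless case, where we also lower the bound on its size to $|E||V|$.
\end{abstract}


\section{Introduction}\label{sec:intr}

Alkan and Gale~\cite{AG} extended the stable marriages of Gale and Shapley~\cite{GS} and the stable allocations of Baiou and Balinski~\cite{BB} to markets in which every agent selects the amounts of its contracts by a choice function. For substitutable and size monotone choice functions, they proved that the stable assignments form a distributive lattice $(\Sscr,\prec)$. In simpler models such a lattice has an explicit description by a poset of augmenting cycles, called rotations. This was shown by Irving and Leather~\cite{IL} for marriages and by Dean and Munshi~\cite{DM} for allocations. Faenza and Zhang~\cite{FZ} treated choice functions on sets.

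Karzanov~\cite{K} studied the model with arbitrary integer capacities. His main theorem \cite[Th.~5.11]{K} identifies $(\Sscr,\prec)$ with the lattice of closed functions on a weighted poset of rotations. The proof first obtains the rotations by a case analysis of exchanges at firms and at workers. It then establishes an invariance property of routes, represents a sublattice of ``principal'' assignments by means of prime ideals, and extends this representation to $\Sscr$. The subsequent papers~\cite{K2,K3} take the theorem from there.

Our proof works with a map $T$ on pairs (offers, rejections) whose fixed points yield the stable assignments. Raising one coordinate of the argument by a unit raises at most one coordinate of $T$, also by a unit. This defines a digraph with out-degrees at most one, and its cycles are the rotations. All that we need about them follows from a lemma with three short parts (Lemma~\ref{lm:cyc}), in which firms and workers are not distinguished. The poset is then made of the stable assignments that admit exactly one rotation (Theorem~\ref{tm:main}).

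One point in the statement has to be changed. In~\cite{K} the weight of an element is the largest number of times its rotation can be repeated. \emph{With these weights the theorem is false in general.} In Sect.~\ref{sec:concl} we give an instance with five stable assignments whose poset would have four or six closed functions. The reason is that a new rotation may become applicable in the middle of a run of repetitions, contrary to assertion~(4.1) in~\cite{K}. We therefore cut the runs where necessary. The resulting representation holds for all instances and meets the size and time bounds stated in~\cite{K}. It has the same elements, weights, order and isomorphism as in~\cite{K} on every instance for which the statement there is true (Theorem~\ref{tm:reg}).

Some estimates improve along the way. The rotations for a given assignment are found by $O(|E|)$ oracle calls instead of $O(|E|^2)$. Under the gapless condition the poset has fewer than $|E||V|$ elements, instead of $O(|E|^2|F||W|)$, where $F$ and $W$ are the sides of $G$.

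Several ingredients are borrowed. The fixed-point description of stability is due to Adachi~\cite{Ad} and Fleiner~\cite{Fl}, and it was carried over to the Alkan--Gale model in~\cite{KKV}. Fleiner also showed that size monotonicity makes the fixed points a sublattice; our Lemma~\ref{lm:fix} is his argument written for vectors. Following pointers until a cycle closes is the classical way to find a rotation, and reading the poset from irreducible elements is the approach of~\cite{GI,FZ}. The climbing procedure of Sect.~\ref{sec:comput}, the bisection for weights, and the descent to the least stable assignment from an arbitrary one are taken from~\cite{K}. Lemma~\ref{lm:start} is in the spirit of the augmentations in~\cite{DM} and of the fixed-point search in~\cite{GHH}.

Section~\ref{sec:defin} fixes the notation. Rotations are obtained in Sect.~\ref{sec:rot}, and the representation in Sect.~\ref{sec:poset}. Sections~\ref{sec:comput} and~\ref{sec:special} give the algorithms for the general and the gapless case. Section~\ref{sec:concl} contains the counterexample.


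\section{Definitions and settings}\label{sec:defin}

Let $G=(V,E)$ be a connected bipartite graph without parallel edges, with sides $W$ (\emph{workers}) and $F$ (\emph{firms}). Let $b\in\Zset_+^E$ be the capacities, with maximum $\bmax\ge1$. Put $\Bscr:=\{z\in\Zset_+^E\colon z\le b\}$, and let $\Bscr_v$ be its restriction to the set $E_v$ of edges at a vertex $v$. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum, $|z|$ is the sum of the coordinates of $z$, and $\one^X$ is the incidence vector of a set or an element $X$.
\medskip

$\bullet$ (\textbf{choice functions}) Every vertex $v$ has a map $C=C_v:\Bscr_v\to\Bscr_v$ with $C(z)\le z$ such that, whenever $z\le z'$,
\begin{itemize}
\item[(A1)] $C(z')\le z$ implies $C(z)=C(z')$ (\emph{consistence});
\item[(A2)] $C(z')\wedge z\le C(z)$ (\emph{substitutability});
\item[(A3)] $|C(z)|\le|C(z')|$ (\emph{size monotonicity}).
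\end{itemize}
The sets $E_f$, $f\in F$, partition $E$, so the maps $C_f$ combine into one map $C_F:\Bscr\to\Bscr$. Define $C_W$ likewise. Both satisfy (A1)--(A3). Below, $C$ is any of these maps. Read at one edge $e$, axiom (A2) says that
\begin{numitem}\label{eq:sub}
if $z\le z'$ and $C(z)(e)<z(e)$, then $C(z')(e)\le C(z)(e)$.
\end{numitem}
Hence the rejected part $z-C(z)$ is non-decreasing in $z$. Also, \eqref{eq:sub} gives $C(z\vee z')\le C(z)\vee z'\le z\vee z'$ for all $z,z'$, so by (A1),
\begin{equation}\label{eq:path}
C(z\vee z')=C(C(z)\vee z').
\end{equation}

$\bullet$ (\textbf{stability}) A vector $x$ is \emph{acceptable} for $C$ if $C(x)=x$. By (A1), all values of $C$ are acceptable. An edge $e$ is \emph{interesting} under such an $x$ if $x(e)<b(e)$ and $C(x+\one^e)(e)>x(e)$. (By~\eqref{eq:sub}, allowing larger increments at $e$, as in~\cite{K}, changes nothing.) We have:
\begin{numitem}\label{eq:int}
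for acceptable $x$ and $x\le z\le b$, the equality $C(z)=x$ holds if and only if $z(e)=x(e)$ for all interesting edges $e$.
\end{numitem}
Indeed, if $C(z)=x$ and $z(e)>x(e)$, then $C(x+\one^e)=x$ by (A1). Conversely, if no edge with $z(e)>x(e)$ is interesting, then $C(z)\le x$ by~\eqref{eq:sub}, and (A1) gives $C(z)=x$.

A vector $x\in\Bscr$ is \emph{stable} if it is acceptable for both $C_F$ and $C_W$, and no edge is interesting for both. The set of stable vectors is denoted by $\Sscr$. For $x,y\in\Sscr$, we write $x\preceq y$ if $C_F(x\vee y)=y$.
\medskip

$\bullet$ (\textbf{Birkhoff's theorem}~\cite{Bi}) An \emph{ideal} of a poset is a downward closed subset. In a finite distributive lattice, let $P$ be the subposet of elements with exactly one immediate successor. Then
\[
x\mapsto J(x):=\{m\in P\colon x\not\preceq m\}
\]
is an isomorphism onto the lattice of ideals of $P$. Up to an isomorphism of posets, this is the only representation of the lattice by the ideals of a finite poset.


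\section{Active graph and rotations}\label{sec:rot}

\subsection{Fixed points}

Take two copies $e^+,e^-$ of each edge $e$, and call them \emph{nodes}. We regard a point $u=(p,q)$ of $Q:=\Bscr\times\Bscr$ as a vector on the nodes, with $u(e^+)=p(e)$ and $u(e^-)=q(e)$. One may think of $p$ as the workers' offers and of $q$ as the firms' rejections. Define $T:Q\to Q$ by
\[
T(p,q):=\bigl(q+C_W(b-q),\ p-C_F(p)\bigr),
\]
and put
\[
\delta(u):=|T(u)|-|u|=|C_W(b-q)|-|C_F(p)|,\qquad \xi(u):=p-q.
\]
The first component of $T$ is $b$ minus the rejected part of $b-q$. So the monotonicity of rejections and (A3) show that
\begin{numitem}\label{eq:mon}
$T$ is non-decreasing and $\delta$ is non-increasing on $Q$.
\end{numitem}
Let $\Lscr$ be the set of fixed points of $T$. Since $\delta=0$ on $\Lscr$, it follows that
\begin{numitem}\label{eq:sq}
$\delta$ vanishes at every point between two fixed points; and $u'\in\Lscr$ whenever $u\le u'\le T(u')$ or $T(u')\le u'\le u$ for some $u\in\Lscr$.
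\end{numitem}

\begin{lemma}\label{lm:fix}
{\rm(i)} $\Lscr$ is nonempty and closed under $\vee$ and $\wedge$.

{\rm(ii)} $\xi(\Lscr)=\Sscr$. The greatest fixed point with image $x\in\Sscr$ is $\hat x:=(x+q,q)$, where $q=0$ on the edges interesting for $C_F$ under $x$, and $q=b-x$ elsewhere.

{\rm(iii)} $(\Sscr,\preceq)$ is a distributive lattice, and $\xi:\Lscr\to\Sscr$ is a lattice homomorphism. For $u\in\Lscr$ and $y\in\Sscr$, we have $\xi(u)\preceq y$ if and only if $u\le\hat y$.
\end{lemma}

\begin{proof}
(i) The iterates of $0$ under $T$ increase to the least fixed point. For $u,u'\in\Lscr$, monotonicity gives $u\vee u'\le T(u\vee u')$ and $T(u\wedge u')\le u\wedge u'$. Now use~\eqref{eq:sq}.

(ii) A point $(x+q,q)\in Q$ is fixed if and only if $C_F(x+q)=x=C_W(b-q)$. By~\eqref{eq:int}, this means that $x$ is acceptable for both sides, $q=0$ on the edges interesting for $C_F$, and $q=b-x$ on those interesting for $C_W$. Interesting edges have $b-x>0$. So such a $q$ exists exactly when $x$ is stable, and the greatest one is as stated.

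(iii) Let $u=(p,q)$ and $u'=(p',q')$ be fixed points with images $x$ and $y$. By~\eqref{eq:path},
\begin{gather*}
\xi(u\vee u')=C_F(p\vee p')=C_F(x\vee y),\\
\xi(u\wedge u')=C_W((b-q)\vee(b-q'))=C_W(x\vee y).
\end{gather*}
These depend only on $x$ and $y$. Thus $\Sscr$ is a quotient of the distributive lattice $\Lscr$, and its order is $\preceq$. If $\xi(u)\preceq y$, then $\xi(u\vee\hat y)=y$, whence $u\le\hat y$. The converse holds because $\xi$ preserves order.
\end{proof}

The two displayed formulas also show that exchanging $F$ and $W$ reverses the order on $\Sscr$. Its least and greatest elements are denoted by $\xmin$ and $\xmax$.

\subsection{Key properties of cycles}

Let $u$ and $u+\one^i$ lie in $Q$, where $i$ is a node. By~\eqref{eq:mon}, the vector $T(u+\one^i)-T(u)$ is nonnegative, and its sum $1+\delta(u+\one^i)-\delta(u)$ is at most one.
\medskip

\noindent\textbf{Definition 1.} The \emph{active graph} $\Gamma(u)$ is the digraph on the nodes that has an arc $i\to j$ whenever $u+\one^i\in Q$ and $T(u+\one^i)=T(u)+\one^j$.
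\medskip

Thus at most one arc leaves $i$, and there is one exactly when $\delta(u+\one^i)=\delta(u)$. In particular, the directed cycles of $\Gamma(u)$ are disjoint. An arc is either $a^+\to c^-$, where the edges $a,c$ share a firm, or $c^-\to a^+$, where they share a worker.

\begin{lemma}\label{lm:cyc}
Let $u\le u'$ be fixed points, and let $K$ be any cycle of $\Gamma(u)$.

{\rm(i)} $u+\one^K\in\Lscr$.

{\rm(ii)} Each node of $D:=\{i\colon u(i)<u'(i)\}$ has a leaving arc in $\Gamma(u)$, and this arc ends in $D$.

{\rm(iii)} $u+\one^K\le u'$, or else $K$ is a cycle of $\Gamma(u')$.
\end{lemma}

\begin{proof}
(i) For each arc $i\to j$ of $K$, we have $T(u+\one^K)\ge T(u+\one^i)=u+\one^j$. So $T(u+\one^K)\ge u+\one^K$, and \eqref{eq:sq} applies.

(ii) For $i\in D$, the point $u+\one^i$ lies between $u$ and $u'$. So $\delta$ vanishes there, and an arc $i\to j$ exists. Moreover, $u+\one^j=T(u+\one^i)\le T(u')=u'$.

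(iii) By (ii), $K$ lies inside $D$ or avoids it. In the second case each arc $i\to j$ of $K$ satisfies $T(u'+\one^i)\ge u'\vee(u+\one^j)=u'+\one^j$, so it is an arc of $\Gamma(u')$.
\end{proof}

\noindent\textbf{Definition 2.} The \emph{rotations applicable to} $x\in\Sscr$ are the cycles of $\Gamma(\hat x)$. They form the set $\Rscr(x)$. For a set of nodes $R$, put $R^\pm:=\{e\colon e^\pm\in R\}$ and $\chi^R:=\one^{R^+}-\one^{R^-}$.

\begin{prop}\label{pr:rot}
Let $x\in\Sscr$.

{\rm(i)} The rotations in $\Rscr(x)$ trace pairwise edge-disjoint closed walks in $G$. Each has at least four edges and repeats none, and $\chi^R$ alternates between $1$ and $-1$ along it.

{\rm(ii)} The map $R\mapsto x+\chi^R$ is a bijection from $\Rscr(x)$ to the set of immediate successors of $x$.

{\rm(iii)} If $R\in\Rscr(x)$ and $x\preceq y$, then $x+\chi^R\preceq y$ or $R\in\Rscr(y)$.
\end{prop}

\begin{proof}
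(i) Let $\hat x=(p,q)$, and let $K$ be the union of all cycles of $\Gamma(\hat x)$. Since $G$ has no parallel edges, it suffices to show that $K^+\cap K^-=\emptyset$. Take $c\in K^-$ and the arc $a^+\to c^-$ of its cycle, so that $C_F(p+\one^a)=x+\one^a-\one^c$. As $p(a)<b(a)$, the edge $a$ is interesting for $C_F$, and \eqref{eq:int} shows that $a\ne c$. Then \eqref{eq:sub} gives $C_F(p+\one^{K^+})(c)\le x(c)-1$. But $\hat x+\one^K$ is a join of fixed points, so $C_F(p+\one^{K^+})=x+\chi^K$. Hence $c\notin K^+$.

(ii) Each $x+\chi^R=\xi(\hat x+\one^R)$ is stable and strictly above $x$. Any two of these vectors have meet $\xi(\hat x)=x$, so they are incomparable. If $x\prec y$, then Lemma~\ref{lm:cyc}(ii), applied to $\hat x\le\hat y$, yields a cycle $R$ with $\hat x+\one^R\le\hat y$. Thus $x+\chi^R\preceq y$.

(iii) This is Lemma~\ref{lm:cyc}(iii) for $\hat x\le\hat y$.
\end{proof}

\noindent\textbf{Remark 1.} These are the rotations of~\cite{K}, although our proofs do not depend on this. An arc $a^+\to c^-$ of a rotation says that $C_F(x+\one^a)=x+\one^a-\one^c$, by~\eqref{eq:path}; this is a ``legal pair'' there. An arc $c^-\to a^+$ says that $C_W(b-q-\one^c)=x-\one^c+\one^a$. In words, a worker who loses a unit of $c$ picks $a$ from among all edges interesting for the firms. In view of~\eqref{eq:int}, this is an ``essential pair''.


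\section{Poset of rotations}\label{sec:poset}

\subsection{The representation}

We apply Birkhoff's theorem to $\Sscr$. By Proposition~\ref{pr:rot}(ii), the poset $P$ consists of the stable vectors $m$ with exactly one applicable rotation, which we denote by $\rho(m)$. Applying a rotation to $x$ adds to $J(x)$ one minimal element of $P-J(x)$, and each minimal element is added by exactly one rotation.

\begin{lemma}\label{lm:label}
If $R\in\Rscr(x)$ adds $m$ to $J(x)$, then $\rho(m)=R$.
\end{lemma}

\begin{proof}
We have $x\preceq m$ and $x+\chi^R\not\preceq m$. So $R\in\Rscr(m)$ by Proposition~\ref{pr:rot}(iii).
\end{proof}

It follows that each set $P_R:=\rho^{-1}(R)$ is a chain. Indeed, two incomparable elements are both minimal in the complement of some ideal, so they are added by different rotations.
\medskip

\noindent\textbf{Definition 3.} Two members of $P_R$ are \emph{equivalent} if they have the same elements of $P-P_R$ below them and the same elements of $P-P_R$ above them. Let $\Uscr$ be the set of all equivalence classes. A class $U\subseteq P_R$ has the \emph{rotation} $\rho(U):=R$ and the \emph{weight} $\tau(U):=|U|$.
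\medskip

A class is an interval of the chain $P_R$. So every element of $P$ outside a class compares in the same way with all its members, and $\prec$ induces a partial order $\lessdot$ on $\Uscr$. A function $\lambda:\Uscr\to\Zset_+$ is \emph{closed} if $\lambda\le\tau$, and $\lambda(U)=\tau(U)$ whenever $U\lessdot U'$ and $\lambda(U')>0$.

\begin{theorem}\label{tm:main}
The map $\phi$ given by $\phi(x)(U):=|J(x)\cap U|$ is an isomorphism from $(\Sscr,\prec)$ onto the lattice of closed functions for $(\Uscr,\tau,\lessdot)$. Its inverse is
\begin{equation}\label{eq:inv}
\lambda\ \mapsto\ \xmin+\sum\nolimits_{U\in\Uscr}\lambda(U)\,\chi^{\rho(U)}.
\end{equation}
Moreover, $|\Uscr|\le|P|\le\bmax|E|/2$.
\end{theorem}

\begin{proof}
An ideal of $P$ meets each class in an initial segment. A union of initial segments of classes is an ideal exactly when their lengths form a closed function, and inclusion of ideals corresponds to $\le$ on functions. So $\phi$ is an isomorphism. Adding the elements of $J(x)$ one at a time and using Lemma~\ref{lm:label}, we get~\eqref{eq:inv}. Finally, a maximal chain in $\Sscr$ has $|P|$ steps. A step from $x$ along $R$ leads to a vector $y$ with $\hat y\ge\hat x+\one^R$, so $|\hat y|\ge|\hat x|+4$. Since $|u|\le2\bmax|E|$ on $Q$, the bound follows.
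\end{proof}

\subsection{Routes and maximal weights}

We now compare this poset with the one in~\cite{K}. For $R\in\Rscr(x)$, the \emph{maximal weight} $\tau_R(x)$ is the largest $t$ such that $R$ is applicable to each of $x,x+\chi^R,\dots,x+(t-1)\chi^R$. A \emph{route} is a sequence of moves $x\mapsto x+t\chi^R$ with $1\le t\le\tau_R(x)$. It is \emph{non-excessive} if each move whose rotation is used again later has maximal weight. It is \emph{full} if it goes from $\xmin$ to $\xmax$ and all its moves have maximal weight. In~\cite{K} the elements of the poset are the moves of a full route, and the image of $x$ lists the weights in a non-excessive route from $\xmin$ to $x$.

Let $R^{(1)}\lessdot R^{(2)}\lessdot\cdots$ be the classes in $P_R$. Call the instance \emph{regular} if no $R^{(k+1)}$ is an immediate successor of $R^{(k)}$ in $(\Uscr,\lessdot)$.

\begin{theorem}\label{tm:reg}
{\rm(i)} In a regular instance, the full routes are exactly the linear extensions of $(\Uscr,\lessdot)$, taken with the weights $\tau$. Every $x\in\Sscr$ is reached from $\xmin$ by a non-excessive route, and in any such route the $k$-th use of $R$ has weight $\phi(x)(R^{(k)})$ (zero if there is no such use).

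{\rm(ii)} Conversely, suppose that some weighted poset of rotations represents $\Sscr$ by formula~\eqref{eq:inv}, and that its linear extensions are full routes. Then the instance is regular, and this poset is $(\Uscr,\tau,\lessdot)$.
\end{theorem}

\begin{proof}
(i) Let $R\in\Rscr(y)$ add an element of the class $R^{(k)}$. Then the remaining elements of this class can be added one after another. If $R$ were still applicable after that, every class below $R^{(k+1)}$ would lie in the current ideal, while no class above $R^{(k)}$ does. So $R^{(k+1)}$ would be an immediate successor of $R^{(k)}$, which is excluded. Hence a move has maximal weight exactly when it completes the current class. This gives the assertions on full routes and on weights. To reach $x$, apply the classes with $\phi(x)(U)>0$ in the order of a linear extension, with the weights $\phi(x)(U)$.

(ii) Replace each element of weight $t$ by a chain of $t$ elements. The ideals of the new poset represent $\Sscr$, so we may identify it with $P$. By Lemma~\ref{lm:label}, the members of each chain carry the rotation of the replaced element. Every outside element compares with them in the same way, so each chain lies in one class.

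An element of the given poset cannot have an immediate successor with the same rotation. Otherwise some linear extension lists the two consecutively, and the first is not applied with maximal weight. Consequently no class contains two of the chains, and the instance is regular.
\end{proof}

Thus the representation asserted in \cite[Ths.~5.9, 5.11]{K} holds precisely for the regular instances, and for them it is Theorem~\ref{tm:main}.


\section{Computational aspects}\label{sec:comput}

Each $C_v$ is given by an oracle. Put $N:=|\Uscr|$. The vector $\hat x$ costs $O(|E|)$ oracle calls, and the arc leaving a node in $\Gamma(\hat x)$ costs one more. So $\Rscr(x)$ is found by $O(|E|)$ calls. The vector $\xmin$ is the image of the least fixed point, which is reached from $0$ in at most $2\bmax|E|$ iterations of $T$. Elements of $P$ are found by the following \emph{climb}.
\begin{numitem}\label{eq:climb}
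Let $R\in\Rscr(x)$ add $m$ to $J(x)$. Starting from $x$, apply rotations other than $R$ as long as there are any. The process ends at $m$.
\end{numitem}
Indeed, $m$ remains a minimal element outside the current ideal. So the final vector $y$ satisfies $y\preceq m$, and its only immediate successor $y+\chi^R$ satisfies $y+\chi^R\not\preceq m$. Hence $y=m$.

Climbing from every step of one maximal chain already gives $P$ in pseudo polynomial time. A little care reduces the number of climbs to $N$.

\begin{theorem}\label{tm:time}
The poset $(\Uscr,\tau,\lessdot)$ and $\xmin$ can be found by $O(\bmax|E|^2(N+1))$ oracle calls. The number of other operations is at most $\bmax(N+1)$ times a polynomial in $|V|$.
\end{theorem}

\begin{proof}
Follow a maximal chain of $\Sscr$. Consider a step that uses $R$ and adds $m$, and let $m_0$ be the preceding element of $P_R$, if there is one. Test whether $\Rscr(m_0+\chi^R)=\{R\}$. If so, then $m=m_0+\chi^R$. If the test fails, or if there is no $m_0$, find $m$ by a climb and call it a \emph{start}.

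If $m_0$ and $m$ are equivalent, then $J(m)=J(m_0)\cup\{m_0\}$. So $m$ is the immediate successor of $m_0$ in $\Sscr$, and the test succeeds. Hence every start is the least element of its class. There are therefore at most $N$ climbs, of at most $|P|$ steps each, which gives the bound on oracle calls.

The order needs no further calls, as $m\preceq m'$ means $\hat m\le\hat m'$. It remains to find the classes. If $m$ is not a start, it is the only immediate successor of $m_0$ in $\Sscr$, so the two have the same elements of $P-P_R$ above them. Thus $m$ begins a new class exactly when some $n\in P-P_R$ is below $m$ and not below $m_0$. By the same observation, $n$ can be replaced by the last start $n_0\preceq n$ with its rotation. So $O(|P|N)$ comparisons give the classes and $\lessdot$.
\end{proof}


\section{A polynomial case}\label{sec:special}

For distinct vectors $z,z'$ acceptable for $C_v$, write $z\prec_v z'$ if $C_v(z\vee z')=z'$. Throughout this section we assume the \emph{gapless condition} of~\cite{K}:
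\begin{itemize}
\item[(C)] if $z^1\prec_v z^2\prec_v z^3$, $\,C_v(z^k+\one^a)=z^k+\one^a-\one^{c^k}$ for $k=1,2,3$, and $c^1=c^3$, then $c^2=c^1$.
\end{itemize}
For active graphs it means that an arc, once replaced, never returns.

\begin{lemma}\label{lm:gap}
Let $u^1\le u^2\le u^3$ be points of $Q$, and let $i\to j$ be an arc of both $\Gamma(u^1)$ and $\Gamma(u^3)$.

{\rm(i)} If an arc leaves $i$ in $\Gamma(u^2)$, then it is $i\to j$.

{\rm(ii)} If $u^1,u^3\in\Lscr$ and $i$ lies on a cycle of $\Gamma(u^3)$, then $i\to j$ is an arc of $\Gamma(u^2)$.
\end{lemma}

\begin{proof}
(i) Write $u^k=(p^k,q^k)$. If $i=a^+$, let $v$ be the firm of $a$ and let $y^k$ be the restriction of $p^k$ to $E_v$. If $i=a^-$, let $v$ be the worker of $a$ and let $y^k$ be the restriction of $b-q^k-\one^a$, and reverse the numbering. In both cases $y^1\le y^2\le y^3$, and the three arcs say that
\[
C_v(y^k+\one^a)=C_v(y^k)+\one^a-\one^{c^k},\qquad c^1=c^3.
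\]
If $c^k=a$ and $l>k$, then $C_v(y^l+\one^a)\le y^l$ by~\eqref{eq:sub}, so $c^l=a$ by (A1). Thus all three edges $c^k$ equal $a$, or none does. In the latter case put $z^k:=C_v(y^k)$. By (A1), we have $z^1\preceq_v z^2\preceq_v z^3$ and $C_v(z^k+\one^a)=C_v(y^k+\one^a)$. So $c^2=c^1$: this is trivial if $z^2\in\{z^1,z^3\}$, and it is (C) otherwise.

(ii) Let $K$ be the cycle. Both $u^2$ and $u^2+\one^i$ lie between the fixed points $u^1$ and $u^3+\one^K$. So $\delta$ vanishes at both, an arc leaves $i$ in $\Gamma(u^2)$, and (i) applies.
\end{proof}

In particular,
\begin{numitem}\label{eq:conv}
if $x\preceq y$ and $R\in\Rscr(x)\cap\Rscr(y)$, then $R$ is a cycle of $\Gamma(u)$ for all $u\in Q$ between $\hat x$ and $\hat y$; hence $R$ is applicable to every stable vector between $x$ and $y$.
\end{numitem}

\begin{theorem}\label{tm:gap}
Under {\rm(C)}, each $P_R$ is a single class. So the instance is regular, and a non-excessive route uses each rotation at most once. Also $N<|E||V|$.
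\end{theorem}

\begin{proof}
Let $m\prec n$ be consecutive elements of $P_R$, and define $x$ by $J(x)=\{m'\in P\colon m'\prec m\}$. Then $R$ is applicable to $x$ and to $n$, and $x+\chi^R\preceq n$. By~\eqref{eq:conv}, $R$ is applicable to $x+\chi^R$, where it must add $n$. So every element of $P$ strictly below $n$ is $m$ or is below $m$.

Next put $u:=\hat n-\one^R$; then $u\ge\hat x$. Pass from $u$ to $\hat n$ by raising the nodes of $R$ one at a time. By~\eqref{eq:conv}, each step raises $T$ at the next node of $R$. So $T(u)=T(\hat n)-\one^R=u$. Hence $n-\chi^R=\xi(u)$ is a stable vector between $x$ and $n$, and $R$ is applicable to it. The element added by this application is the last member of $P_R$ in $J(n)$, namely $m$. Thus $m$ is maximal in $J(n)$, which means that every element of $P$ strictly above $m$ is $n$ or is above $n$. So $m$ and $n$ are equivalent.

To bound $N$, follow a full route. When the move along $R$ ends at $y$, some arc of $R$ is absent from $\Gamma(\hat y)$. By Lemma~\ref{lm:gap}(ii), no later rotation contains this arc. So different rotations give different arcs. Each such arc is an ordered pair of distinct edges with a common end, whence $N\le\sum_v|E_v|(|E_v|-1)<|E||V|$.
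\end{proof}

The maximal weights can be found by bisection, because for $R\in\Rscr(x)$ and $t\in\Zset_+$,
\begin{numitem}\label{eq:bis}
$t<\tau_R(x)$ if and only if $y:=x+t\chi^R$ is stable, $x\preceq y$, and $R\in\Rscr(y)$.
\end{numitem}
Only the ``if'' part needs a proof. The vector $\hat y-\hat x$ is nonnegative and has image $t\chi^R$ under $\xi$, so it is at least $t\one^R$. By~\eqref{eq:conv} and Lemma~\ref{lm:cyc}(i), the points $\hat x+s\one^R$ are fixed for $s=1,\dots,t$ in turn. Their images $x+s\chi^R$ lie between $x$ and $y$, so $R$ is applicable to them.

It remains to find a first stable vector quickly.

\begin{lemma}\label{lm:start}
Under {\rm(C)}, a fixed point of $T$ can be found in time $\log(\bmax+1)$ times a polynomial in $|V|$.
\end{lemma}

\begin{proof}
We maintain a point $u\le T(u)$, initially $0$. A node $i$ is \emph{settled} if $u(i)=T(u)(i)$. To \emph{settle} $i$ is to raise $u(i)$ to $T(u)(i)$, a value that does not depend on $u(i)$. Each node $i$ also has a pointer $\sigma(i)$, initially to the other copy of its edge.

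A \emph{round} takes an unsettled node $i_1$ and follows the pointers through distinct nodes $i_1,\dots,i_k$ until $\sigma(i_k)=i_l$ for some $l\le k$. Let $\beta$ be the capacity of the edge of $i_l$. For an integer $t\in[u(i_l),\beta]$, obtain $u_t$ from $u$ as follows: settle $i_1,\dots,i_{l-1}$ in turn, raise the coordinate $i_l$ to $t$, and settle $i_{l+1},\dots,i_k$ in turn. By monotonicity, no coordinate decreases, $u_t\le T(u_t)$ holds at all nodes other than $i_l$, and $u_t$ is non-decreasing in $t$. So $t\mapsto T(u_t)(i_l)$ is a non-decreasing map of this integer interval into itself. Find a fixed point $t$ of this map by bisection, and replace $u$ by $u_t$. Then $u\le T(u)$ holds again. Finally, for each node $i$ whose raising on the way to this $u_t$ increased $T$ at some node $j\ne\sigma(i)$, \emph{reset} $\sigma(i)$ to one such $j$.

In a round without resets, raising $i$ affects $T$ only at $\sigma(i)$. So all of $i_1,\dots,i_k$ end up settled, and the other nodes keep their status. Hence there are at most $2|E|$ consecutive rounds without resets.

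The moves that are actually made, split into unit steps, form one increasing chain in $Q$. A reset of $\sigma(i)$ to $j$ exhibits the arc $i\to j$ at a point of this chain passed in the current round. By Lemma~\ref{lm:gap}(i), $\sigma(i)$ is never reset to the same node twice, so it is reset at most $|V|$ times. Thus after $O(|E|^2|V|)$ rounds all nodes are settled.
\end{proof}

\begin{theorem}\label{tm:weak}
Under {\rm(C)}, the poset $(\Uscr,\tau,\lessdot)$ and $\xmin$ can be found in time $\log(\bmax+1)$ times a polynomial in $|V|$, oracle calls included.
\end{theorem}

\begin{proof}
Find a stable vector by Lemma~\ref{lm:start}. Exchange $F$ and $W$, which preserves (C), and apply rotations with maximal weights until none is left. By Theorem~\ref{tm:gap}, this reaches $\xmin$ in fewer than $|E||V|$ moves. Restore the sides and build a full route, which gives $\Uscr$ and $\tau$. From the beginning of each of its moves, perform the climb~\eqref{eq:climb} with maximal weights. Each climb takes at most $N$ moves and ends at the least element of the corresponding class. Comparing these elements gives $\lessdot$. Every move costs one bisection, by~\eqref{eq:bis}.
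\end{proof}


\section{Concluding remarks}\label{sec:concl}

\textbf{I.} By~\eqref{eq:inv}, a linear cost on $\Sscr$ is an affine function of $\phi(x)$. If $0<\lambda(U)<\tau(U)$, then $\lambda(U)$ can be moved to either bound with $\lambda$ staying closed. So the minimum cost is attained on an ideal of $(\Uscr,\lessdot)$, and it is found by one minimum cut computation~\cite{Pi}, as in~\cite{K}.
\medskip

\textbf{II.} Here is an instance that is not regular. The graph consists of two 4-cycles that share only a firm $f$. The first has consecutive edges $c,d,h,a$, all of capacity~2, where $c$ and $a$ meet $f$. The second has edges $c',d',h',a'$, all of capacity~1, where $c'$ and $a'$ meet $f$.

Each vertex other than $f$ has a quota equal to the capacity of its edges. It takes as much as it can of the edge that comes earlier in the above list, and fills the rest of its quota from the other edge as far as possible. These are the usual choice functions of the allocation model. The firm $f$ keeps all of $z(a)$ and $z(a')$, and it truncates $z(c)$ and $z(c')$ at the respective bounds
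\[
2-\max\{z(a),z(a')\}\qquad\text{and}\qquad 1-\min\{z(a),z(a')\}.
\]
The bounds are non-increasing in $z$, which gives (A2). Their sum drops by exactly one when $z(a)$ or $z(a')$ grows by one, which gives (A3). Axiom (A1) follows from these two: if $C(z')\le z\le z'$, then $C(z')\le C(z)$ and $|C(z)|\le|C(z')|$.

For $i\in\{0,1,2\}$ and $j\in\{0,1\}$, let $x^{ij}$ take the value $i$ on $a,d$, the value $2-i$ on $c,h$, the value $j$ on $a',d'$, and the value $1-j$ on $c',h'$. The point $T(0)=(x^{00},0)$ is fixed, so $\xmin=x^{00}$. By~\eqref{eq:inv}, every stable vector has the same sum at each vertex as $x^{00}$. Hence it is one of the $x^{ij}$.

The vector $x^{ij}$ is acceptable for $f$ exactly when $j\le i$. In that case both bounds at $f$ are attained, so $c$ and $c'$ are not interesting for $f$. Each remaining edge is the worse edge of a vertex whose quota is filled, so it is not interesting for that vertex. Therefore
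\[
\Sscr=\{x^{00},\,x^{10},\,x^{20},\,x^{11},\,x^{21}\},
\]
and $\preceq$ is the coordinatewise order on the pairs $(i,j)$.

There are two rotations: $R$ raises $i$, and $R'$ raises $j$. Only $R$ is applicable to $x^{00}$, and $\tau_R(x^{00})=2$, yet $R'$ is already applicable to $x^{10}$. The unique full route is $x^{00},x^{20},x^{21}$. So the poset of~\cite{K} has two elements, of weights $2$ and $1$. Such a poset has four closed functions if its elements are comparable, and six otherwise, whereas $|\Sscr|=5$. Theorem~\ref{tm:main} gives instead three elements of weight one, with $R^{(1)}\lessdot R^{(2)}$ and $R^{(1)}\lessdot R'$, and this poset has five closed functions.


\end{document}
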